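# Class numbers of complex cubic orders: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deitmar stated that a weighted sum of class numbers of complex cubic orders, ordered by regulator, equals $\operatorname{li}(x)+O(x^{3/4}/\log x)$. We show that with his definition of the class number even the leading term is false. With the corrected definition we give a short proof of $\operatorname{li}(x)+O(x^{5/6}/\log x)$, using no zeta functions, Lie algebra cohomology or contour integration. We do not obtain the exponent $3/4$, except after averaging. We also show that the original argument for that exponent needs a bound on zeros which fails here.

## 1. Results

Fix a finite set $S$ of at least two primes. Let $C(S)$ be the set of complex cubic fields $F$, up to isomorphism, such that $F_p=F\otimes\mathbb Q_p$ is a field for every $p\in S$. We regard $F$ as a subfield of $\mathbb R$ through its unique real embedding. Put $\lambda(F)=\prod_{p\in S}f_p$, where $f_p$ is the residue degree of $F_p$.

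Let $O(S)$ be the set of orders $\mathcal O$ in these fields that are maximal at every $p\in S$. Write $\lambda(\mathcal O)=\lambda(F)$ and $\mathcal O^\times=\pm\varepsilon_{\mathcal O}^{\mathbb Z}$ with $\varepsilon_{\mathcal O}>1$. Put $r(\mathcal O)=\varepsilon_{\mathcal O}^3=e^{3R(\mathcal O)}$, where $R$ is the regulator.

A lattice $I\subset F$ has a multiplier ring $\mathcal O(I)=\{\alpha\in F:\alpha I\subset I\}$. There are two class numbers to distinguish:
$$h(\mathcal O)=\#\big(\{I:\mathcal O(I)=\mathcal O\}/F^\times\big),\qquad h^*(\mathcal O)=\#\big(\{I:\mathcal O(I)\supset\mathcal O\}/F^\times\big).$$
For quadratic orders, $h$ is the usual class number. Put
$$\pi_S(x)=\sum_{\mathcal O\in O(S),\ r(\mathcal O)\le x}h(\mathcal O)\lambda(\mathcal O),$$
and define $\pi_S^*(x)$ in the same way with $h^*$. Let $\operatorname{li}(x)=\int_2^x dt/\log t$.

### Previous work

Sarnak [Sa] found the asymptotics of class numbers of real quadratic orders ordered by regulator. Deitmar [D1] treated the present case; we refer to the arXiv version. His class number counts all finitely generated $\mathcal O$-submodules of $F$ up to isomorphism. Apart from the zero module, it is therefore $h^*$. His main theorem states that
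$$\pi_S^*(x)=\operatorname{li}(x)+O(x^{3/4}/\log x).\tag{D}$$
Deitmar and Hoffmann [DH] treat $S=\emptyset$, without an error term, by Arthur's trace formula. Totally real cubic orders are studied in [DGS]. I know of no other proof or correction of (D).

### What is new

**Theorem 1.** As $x\to\infty$,
$$\pi_S(x)=\operatorname{li}(x)+O\!\left(\frac{x^{5/6}}{\log x}\right),\qquad \int_2^x\big(\pi_S(y)-\operatorname{li}(y)\big)\frac{dy}{y}=O(x^{2/3}).$$
In particular, $\pi_S(x)\sim x/\log x$.

**Theorem 2.** For every $S$ we have $\liminf_{x\to\infty}\pi_S^*(x)/\operatorname{li}(x)>1$. Thus (D) is false.

Theorem 1 differs from (D) in two ways. The change from $h^*$ to $h$ is needed because of Theorem 2. The change of exponent is a shortfall: **I neither prove nor disprove the pointwise error term $O(x^{3/4}/\log x)$ for $\pi_S$.** Section 6 shows that the argument of [D1] does not prove it either, and that $5/6$ is the exponent this argument supports.

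### The simplification

The proof in [D1] imports from [D2] the meromorphic continuation and divisors of generalized Selberg zeta functions. It locates their zeros using the Hecht–Schmid theory of $\mathfrak n$-homology and the unitary dual of $SL_3(\mathbb R)$. It then appeals to Randol's argument [Ra].

We keep only the unitary dual, together with the trace formula and character theory that underlie [D2]. The rest is replaced by an explicit test function (Lemma 4), Bessel's inequality (Lemma 5) and one convolution. The arithmetic reduces to a single orbit count (Lemma 6).

The ideas have the following sources.

- Lemma 4 combines Harish-Chandra's descent with an explicit Euler–Poincaré function. Such functions are also used in [D2].
- Lemma 5 is a standard Hilbert–Schmidt bound, applied to nearly invariant vectors in the spirit of Jana and Nelson [JN].
- Lemma 6 follows the classical method of Latimer–MacDuffee and Eichler.

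## 2. Standard facts used

Let $G=SL_3(\mathbb R)$, $K=SO(3)$ and $M=\{m\in GL_2(\mathbb R):\det m=\pm1\}$. The block diagonal subgroup $L\cong M\times\mathbb R$ consists of the matrices
$$l(m,u)=\operatorname{diag}(e^{-u/6}m,\ e^{u/3}\det m).$$
Let $P=LN$ be the parabolic subgroup with last row $(0,0,*)$.

Let $r_\theta$ be the rotation by $\theta$. The elements $h_{u,\theta}=l(r_\theta,u)$ form a torus $H$, to which we give the measure $du\,d\theta/2\pi$. Every element of $G$ with a non-real eigenvalue is conjugate to a unique $h_{u,\theta}$ with $0<\theta<\pi$, whose centralizer is $H$. Put
$$J=J(u,\theta)=2\cosh(u/2)-2\cos\theta.$$
Then $|\det(1-\operatorname{Ad}h_{u,\theta})|$ equals $J^2$ on $\mathfrak g/\mathfrak l$ and $4J^2\sin^2\theta$ on $\mathfrak g/\mathfrak h$.

Write $G_g$ for the centralizer of $g$, and $O_g(f)=\int_{G/G_g}f(xgx^{-1})\,dx$.

**(A) The trace formula** [GGP, Ch. 1]. Let $\Gamma\subset G$ be discrete and cocompact. Then $L^2(\Gamma\backslash G)=\mathbb C\oplus\bigoplus_j\Pi_j$, with each $\Pi_j$ irreducible and nontrivial. For $f\in C_c^\infty(G)$ we have, with absolute convergence,
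$$\sum_{[\gamma]}\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma)\,O_\gamma(f)=\int_Gf+\sum_j\operatorname{tr}\Pi_j(f).$$

**(B) The unitary dual** [Sp, Vo]. Every nontrivial irreducible unitary representation of $G$ is unitarily induced from $P$. That is, it is $\Pi(\sigma,t)$ for some irreducible unitary representation $\sigma$ of $M$ and some $t\in\mathbb R$. Here $\Pi(\sigma,t)$ acts by right translation on functions satisfying
$$\varphi(n\,l(m,u)\,g)=e^{(it-1/2)u}\sigma(m)\varphi(g),$$
with the norm of $L^2(K)$. We write $\Pi_j=\Pi(\sigma_j,t_j)$.

**(C) Characters** [Kn, Ch. X]. We have $\operatorname{tr}\Pi(f)=\int_G f\,\Theta_\Pi$ for a locally integrable class function $\Theta_\Pi$. For $0<\theta<\pi$, the element $h_{u,\theta}$ has exactly one fixed point on $P\backslash G$, and the formula for induced characters reads
$$\Theta_{\Pi(\sigma,t)}(h_{u,\theta})=\frac{e^{itu}\,\Theta_\sigma(r_\theta)}{J},\qquad
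\Theta_\sigma(r_\theta)=\begin{cases}1&\dim\sigma=1,\\ -\sin k\theta/\sin\theta&\sigma=D_k,\\ 0&\text{otherwise.}\end{cases}$$
Here $D_k$, for $k\ge1$, is the discrete series with $SO(2)$-weights $\pm(k+1),\pm(k+3),\dots$.

The standard facts on division algebras that we need are listed in Section 4.

## 3. Counting conjugacy classes

In this section $\Gamma\subset G$ is discrete, cocompact and torsion-free, and every $\gamma\ne1$ in $\Gamma$ has three distinct eigenvalues. Implied constants may depend on $\Gamma$.

Call $\gamma$ *spiral* if it has two non-real eigenvalues and a real eigenvalue $\varepsilon>1$. Put $\ell(\gamma)=3\log\varepsilon$, so that $\gamma$ is conjugate to some $h_{\ell(\gamma),\theta}$.

The centralizer $\Gamma_\gamma$ is a torsion-free cocompact lattice in $G_\gamma\cong\mathbb R\times S^1$, so it is infinite cyclic. It has a unique spiral generator $\gamma_0$, and
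$$\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma)=\ell(\gamma_0).$$
Call $\gamma$ *primitive* if $\gamma=\gamma_0$. Positive powers of spiral elements are spiral, since their eigenvalues are distinct.

Let $\pi_\Gamma(x)$ be the number of primitive spiral conjugacy classes with $e^{\ell(\gamma)}\le x$.

**Theorem 3.** Both estimates of Theorem 1 hold for $\pi_\Gamma$.

### 3.1. A test function

**Lemma 4.** Let $w\in C_c^\infty(0,\infty)$, extended by zero to $\mathbb R$. There is $f\in C_c^\infty(G)$ with $f(1)=0$ such that

- $O_{h_{u,\theta}}(f)=w(u)$ for all $u$ and all $0<\theta<\pi$;
- $O_g(f)=0$ whenever $g$ has three distinct real eigenvalues.

*Proof.* We first work in $SL_2(\mathbb R)$, whose elements are
$$m=\begin{pmatrix}p+y&z-q\\ z+q&p-y\end{pmatrix},\qquad p^2+q^2=1+y^2+z^2.$$
Take $\chi\in C_c^\infty(\mathbb R)$ supported near $1$, with $\chi(1)=1$, and set
$$\xi(m)=-\frac{\partial}{\partial q}\big(q\,\chi(p^2+q^2)\big).$$
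This function is smooth and supported in a small compact neighbourhood of $SO(2)$. Extend it by zero to $M$.

For $p\ne\pm1$, the elements of trace $2p$ form one $M$-conjugacy class, the hyperboloid $y^2+z^2-q^2=p^2-1$. Conjugation preserves this quadratic form and the measure $dq\,dy\,dz$. So the invariant measure on the class is $dq\,d\alpha$, where $\alpha=\arg(y+iz)$.

If $|p|>1$, then $q$ runs over $\mathbb R$, and $\int\xi\,dq=0$.

If $p=\cos\theta$, then $q$ runs over $|q|\ge\sin\theta$, and $\int\xi\,dq=2\sin\theta$. Since
$$gr_\theta g^{-1}=\cos\theta+\sin\theta\cdot gr_{\pi/2}g^{-1},$$
a fixed invariant measure on $L/H=M/SO(2)$ becomes $c\,dq\,d\alpha/\sin\theta$, with $c>0$ independent of $\theta$.

After rescaling $\xi$, its orbital integrals are therefore $1$ at every $r_\theta$ with $0<\theta<\pi$, and $0$ at every element with distinct real eigenvalues.

Now put $\Phi(l(m,u))=w(u)\xi(m)$. Let $L'\subset L$ be the open set where the last diagonal entry exceeds the other two eigenvalues in absolute value. If the support of $\chi$ is small enough, then $\Phi\in C_c^\infty(L')$.

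Choose a smooth section $s:\Omega\to G$ over an open set $\Omega\subset G/L$, and $\beta\in C_c^\infty(\Omega)$ with $\int\beta=1$. Consider the map
$$\Omega\times L'\to G,\qquad(b,l)\mapsto s(b)\,l\,s(b)^{-1}.$$
It is injective, because the image determines its dominant eigenline and the complementary invariant plane, and hence $b$. It is a local diffeomorphism, because $1-\operatorname{Ad}l$ is invertible on $\mathfrak g/\mathfrak l$. Define $f=\beta(b)\Phi(l)$ on its open image, and $f=0$ elsewhere. Then $f\in C_c^\infty(G)$ and $f(1)=0$.

If $g$ is not conjugate into $L'$, then $O_g(f)=0$. This covers $h_{u,\theta}$ with $u\le0$. If $g\in L'$ has distinct eigenvalues, then $G_g\subset L$, and integration in stages gives
$$O_g(f)=\int_\Omega\beta(b)\,db\int_{L/G_g}\Phi(xgx^{-1})\,dx.$$
This has the required values. ∎

### 3.2. A bound for multiplicities

**Lemma 5.** Fix $\sigma$. For $V\ge1$, the number of $j$ with $\sigma_j=\sigma$ and $|t_j|\le V$ is $O_\sigma(V^3)$.

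*Proof.* Fix a unit vector $\varphi$ in $\Pi(\sigma,0)$ that vanishes at all $k\in K$ with $|k_{33}|<1/2$. Then
$$\varphi_t(g)=|g_{33}|^{3it}\varphi(g)$$
is a unit vector in $\Pi(\sigma,t)$. Let $e_3$ be the third basis vector. For small $\eta>0$, put
$$U=\{g\in G:\ \|g-1\|<\eta,\ \ |ge_3-e_3|<\eta/V\}.$$
Since $g\mapsto ge_3$ is a submersion to $\mathbb R^3$, we have $\operatorname{vol}U\gg_\eta V^{-3}$.

Let $g\in U$ and $|t|\le V$. For $k\in K$ we have $|(kg)_{33}-k_{33}|<\eta/V$, and
$$\varphi_t(kg)-\varphi_t(k)=|(kg)_{33}|^{3it}\big(\varphi(kg)-\varphi(k)\big)+\big(|(kg)_{33}|^{3it}-|k_{33}|^{3it}\big)\varphi(k).$$
The norm of the first term tends to $0$ with $\eta$, by strong continuity of $\Pi(\sigma,0)$. The second term has norm $O(\eta)$. So we can fix $\eta$, independently of $V$, such that every $g\in U$ moves $\varphi_t$ by at most $1/2$. By compactness of $\Gamma\backslash G$, we may also assume that $g\mapsto\Gamma xg$ is injective on $U$ for every $x$.

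Let $A$ be the operator on $L^2(\Gamma\backslash G)$ that averages right translations over $U$. Its kernel, with first variable $x$, is $(\operatorname{vol}U)^{-1}$ times the indicator function of $\Gamma xU$. Hence
$$\|A\|_{HS}^2=\operatorname{vol}(\Gamma\backslash G)/\operatorname{vol}U\ll V^3.$$
For the indices being counted, the vectors $\varphi_{t_j}\in\Pi_j$ are orthonormal and satisfy $\|A\varphi_{t_j}\|\ge1/2$. So there are at most $4\|A\|_{HS}^2$ of them. ∎

### 3.3. An explicit formula

Take $f$ from Lemma 4. In Weyl's integration formula the split torus contributes nothing, so
$$\operatorname{tr}\Pi(f)=\int w(u)\,\frac2\pi\int_0^\pi\Theta_\Pi(h_{u,\theta})\,(J\sin\theta)^2\,d\theta\,du.$$
Observe that
$$J\sin\theta=2\cosh(u/2)\sin\theta-\sin2\theta,$$
and that the functions $\sin k\theta$ are orthonormal for $\frac2\pi\,d\theta$ on $(0,\pi)$.

For the trivial representation, the factor multiplying $w(u)$ is therefore
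$$4\cosh^2(u/2)+1=e^u+3+e^{-u}.$$
For $\Pi(\sigma,t)$, by (C), it is $e^{itu}$ times
$$\begin{cases}2\cosh(u/2)&\dim\sigma=1,\\ -2\cosh(u/2)&\sigma=D_1,\\ 1&\sigma=D_2,\\ 0&\text{otherwise.}\end{cases}$$
Since $M$ has two characters, only four representations $\sigma$ contribute. Thus (A) becomes
$$\sum_{[\gamma]\text{ spiral}}\ell(\gamma_0)\,w(\ell(\gamma))=\int w(u)e^u\,du+\sum_\rho\pm\int w(u)e^{\rho u}\,du.\tag{1}$$
Here $\rho$ runs over a multiset with signs, independent of $w$. Its elements are $0,0,0,-1$ and numbers of the form $\pm\frac12+it_j$ or $it_j$. By Lemma 5,
$$-1\le\operatorname{Re}\rho\le\tfrac12,\qquad\#\{\rho:|\rho|\le V\}\ll V^3\quad(V\ge1).\tag{2}$$

### 3.4. Proof of Theorem 3

Put
$$\Psi(v)=\sum_{[\gamma]\text{ spiral},\ \ell(\gamma)\le v}\ell(\gamma_0),\qquad E(v)=\Psi(v)-e^v.$$
As $\Gamma$ is discrete and cocompact, only finitely many of its classes are $G$-conjugate into a given compact set. So $\Psi$ is finite, and there is $a\in(0,1)$ with $\Psi(v)=0$ for $v\le2a$.

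Fix a smooth even function $\kappa\ge0$ with support in $[-1,1]$ and integral $1$. Put $\hat\kappa(z)=\int\kappa(u)e^{zu}du$, and $\kappa_\delta(u)=\delta^{-1}\kappa(u/\delta)$ for $0<\delta<a$.

For $v\ge a$, apply (1) to $w=\mathbf 1_{[a,v]}*\kappa_\delta$. The left side is $(\Psi*\kappa_\delta)(v)$, and the first term on the right is $\hat\kappa(\delta)(e^v-e^a)$. Hence
$$(E*\kappa_\delta)(v)=O(1)+\sum_\rho\pm\,\hat\kappa(\delta\rho)\int_a^ve^{\rho u}\,du.\tag{3}$$
Integration by parts gives $\hat\kappa(\delta\rho)\ll(1+\delta|\rho|)^{-3}$. Summing over dyadic ranges with (2), we get
$$\sum_\rho\frac{|\hat\kappa(\delta\rho)|}{(1+|\rho|)^n}\ll\delta^{n-3}\qquad(n=1,2).\tag{4}$$

*The pointwise bound.* The integral in (3) is $O(e^{v/2}/(1+|\rho|))$. So $(E*\kappa_\delta)(v)\ll\delta^{-2}e^{v/2}$. Since $\Psi$ is nondecreasing,
$$(\Psi*\kappa_\delta)(v-\delta)\le\Psi(v)\le(\Psi*\kappa_\delta)(v+\delta).$$
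For large $v$, take $\delta=e^{-v/6}$. We obtain
$$E(v)\ll\delta e^v+\delta^{-2}e^{v/2}\ll e^{5v/6}.\tag{5}$$

*The averaged bound.* Keep this $\delta$ and integrate (3) over $[v,v']$, where $v\le v'\le v+1$. The resulting double integral of $e^{\rho u}$ is
$$O\big(e^{v/2}(1+|\rho|)^{-2}+(1+|\rho|)^{-1}\big).$$
By (4), the total is $O(\delta^{-1}e^{v/2}+\delta^{-2})=O(e^{2v/3})$. Replacing $E*\kappa_\delta$ by $E$ changes it by at most $2\delta\sup_{[v-1,v+2]}|E|$, which is $O(e^{2v/3})$ by (5). Summing over intervals gives
$$\int_a^vE(u)\,du\ll e^{2v/3}.\tag{6}$$

*Primitive classes.* Let $\vartheta(v)$ be the part of $\Psi(v)$ coming from primitive classes. Then
$$\Psi(v)-\vartheta(v)=\sum_{2\le n\le v/a}\vartheta(v/n)\ll e^{v/2}.\tag{7}$$
So $E_0(v)=\vartheta(v)-e^v$ also satisfies (5) and (6). Partial summation gives
$$\pi_\Gamma(e^v)-\operatorname{li}(e^v)=\frac{E_0(v)}v+\int_a^v\frac{E_0(u)}{u^2}\,du+O(1).$$
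By (5), this is $O(e^{5v/6}/v)$. By (6) and integration by parts, its integral up to $v$ is $O(e^{2v/3})$. ∎

## 4. Proof of Theorem 1

We use the following classical facts. See [Re, §§12–14, 17, 32, 34], and [PR, Ch. 4] for cocompactness.

1. There is a central division algebra $B$ of degree $3$ over $\mathbb Q$ ramified exactly at $S$. Indeed, as $|S|\ge2$, we can choose local invariants $\pm\frac13$ on $S$ with integral sum. A cubic field $F$ embeds in $B$ if and only if $F_p$ is a field for all $p\in S$, and it is then its own centralizer.
2. Let $\Lambda\subset B$ be a maximal order. For $p\notin S$ we have $\Lambda_p\cong M_3(\mathbb Z_p)$. For $p\in S$, the valuation of the reduced norm identifies $B_p^\times/\Lambda_p^\times$ with $\mathbb Z$.
3. By Eichler's theorem, every right ideal of $\Lambda$ is principal. Equivalently, $X=B^\times/\Lambda^\times$ is the restricted product $\prod'_pB_p^\times/\Lambda_p^\times$.
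4. The group $\Gamma$ of elements of reduced norm $1$ in $\Lambda$ is discrete and cocompact in $G$.

Since $-1$ has reduced norm $-1$, we have $\Lambda^\times=\{\pm1\}\times\Gamma$. An element $\gamma\ne1$ of $\Gamma$ is not a scalar, so it generates a cubic field. It therefore has distinct eigenvalues and infinite order.

Thus Theorem 3 applies to $\Gamma$, and Theorem 1 follows from the next lemma.

**Lemma 6.** $\pi_S(x)=\pi_\Gamma(x)$.

*Proof.* The real eigenvalue of a spiral element is a unit $\varepsilon>1$ generating a field $F\in C(S)$. Conversely, fix $F\in C(S)$, a unit $\varepsilon>1$ of $F$, and an embedding $F\subset B$. Then $F=\mathbb Q(\varepsilon)$. The norm of $\varepsilon$ is positive, so it is $1$.

By the Skolem–Noether theorem, the elements of $\Gamma$ with eigenvalue $\varepsilon$ are those $\gamma=g^{-1}\varepsilon g$, with $g\in B^\times$, that lie in $\Lambda^\times$. This condition says that $\varepsilon$ fixes $g\Lambda^\times\in X$. Their conjugacy classes therefore correspond to the $F^\times$-orbits of fixed points of $\varepsilon$. The stabilizer of $g\Lambda^\times$ in $F^\times$ is $\pm g\Gamma_\gamma g^{-1}$. So the primitive classes with eigenvalue $\varepsilon$ correspond to the $F^\times$-orbits in $X$ with stabilizer exactly $\pm\varepsilon^{\mathbb Z}$.

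We now describe the $F^\times$-set $X$ one prime at a time. Let $\mathfrak o_p$ be the maximal order of $F_p$.

For $p\notin S$, the map $g\mapsto g\mathbb Z_p^3$ identifies $B_p^\times/\Lambda_p^\times$ with the set of lattices in $\mathbb Q_p^3$. This space is a faithful three-dimensional module over the product of fields $F_p$, so we may identify it with $F_p$. For almost all $p$, the lattice $\mathbb Z_p^3$ is $\mathfrak o_p$-stable, hence free over $\mathfrak o_p$. For these $p$ we choose the identification so that $\mathbb Z_p^3$ becomes $\mathfrak o_p$.

For $p\in S$, the group $\mathfrak o_p^\times$ acts trivially on $B_p^\times/\Lambda_p^\times=\mathbb Z$, and a uniformizer of $F_p$ acts by adding $f_p$. So we get $f_p$ copies of $F_p^\times/\mathfrak o_p^\times$, which is the set of $\mathfrak o_p$-stable lattices in $F_p$.

A lattice in $F$ is the same as a family of local lattices, almost all equal to $\mathfrak o_p$. Hence $X$ is the disjoint union of $\lambda(F)$ copies of the $F^\times$-set
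$$\{I\subset F:\mathcal O(I)\in O(S)\}.$$
The stabilizer of $I$ is $\mathcal O(I)^\times$. So the number of primitive classes with eigenvalue $\varepsilon$ is
$$\lambda(F)\sum_{\mathcal O\in O(S),\ \varepsilon_{\mathcal O}=\varepsilon}h(\mathcal O).$$
Sum over all $\varepsilon$ with $\varepsilon^3\le x$. ∎

This completes the proof of Theorem 1. The remaining sections concern the differences from (D).

## 5. Proof of Theorem 2

Fix a prime $p\notin S$. The group $\Gamma'=\Gamma\cap(1+p\Lambda)$ is normal in $\Gamma$, of finite index $n$. Let $Q(x)$ be the number of classes counted by $\pi_\Gamma(x)$ that lie in $\Gamma'$.

Each $\Gamma$-class in $\Gamma'$ splits into at most $n$ classes of $\Gamma'$. By (7), the group $\Gamma$ has $O(x^{1/2})$ imprimitive spiral classes with $e^{\ell(\gamma)}\le x$. Therefore
$$\pi_{\Gamma'}(x)\le nQ(x)+O(x^{1/2}).$$
Theorem 3 for $\Gamma'$ now gives $Q(x)\ge(1/n+o(1))\operatorname{li}(x)$.

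Take a class $\gamma=g^{-1}\varepsilon g$ counted by $Q(x)$. Let $I$ be its lattice from Lemma 6, and put $\mathcal O=\mathcal O(I)$. Since $I_p=g\mathbb Z_p^3$ and $\gamma\in1+p\Lambda$, we have $(\varepsilon-1)I\subset pI$. Thus $\varepsilon$ lies in the order
$$\mathcal O'=\mathbb Z+p\mathcal O\subsetneq\mathcal O.$$
This order is maximal at $S$ and has the same fundamental unit as $\mathcal O$. The class of $I$ is therefore counted at least twice in $\pi_S^*(x)$: once in $h^*(\mathcal O)$ and once in $h^*(\mathcal O')$. It follows that
$$\pi_S^*(x)\ge\pi_\Gamma(x)+Q(x)\ge\Big(1+\frac1n+o(1)\Big)\operatorname{li}(x).\qquad∎$$

The error in [D1] is in the lemma of its §2 that counts embeddings. The surjectivity proof there treats $\mathcal O/p\mathcal O$ as a product of fields, which fails whenever $\mathcal O$ is not maximal at $p$.

## 6. Why the original argument does not give the exponent 3/4

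Taking Laplace transforms in (1) identifies the numbers $\rho$, after cancelling opposite signs, with the zeros and poles of the Ruelle zeta function of [D1].

If there are $O(V^d)$ of them up to height $V$, with $d>1$, then estimating their contributions in absolute value gives the error $\delta x+\delta^{1-d}x^{1/2}$. Its minimum has order $x^{1-1/(2d)}$. Randol's exponent $3/4$ for surfaces rests on Weyl's law, which gives $d=2$. In [D1, §4] that argument is said to carry over, but no count of zeros is given. In fact $d=3$ is the smallest possible value, and it gives $5/6$.

To see this, put
$$\mu(t)=\#\{j:t_j=t,\ \sigma_j=D_1\}-\#\{j:t_j=t,\ \dim\sigma_j=1\}.$$
The net coefficient of $\rho=\frac12+it$ in (1) is $-\mu(t)$.

**Proposition 7.** The sum $\sum_{|t|\le V}|\mu(t)|$ is not $O(V^d)$ for any $d<3$.

*Proof.* Let $\tau_i$ be the irreducible representation of $K$ of dimension $2i+1$. As in [DH, DGS], put $\tau=\tau_2-\tau_1-2\tau_0$. Its restriction to $K\cap L=O(2)$ is the two-dimensional representation of weights $\pm2$, minus the two characters of $O(2)$.

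By Frobenius reciprocity, $[\Pi(\sigma,t):\tau]$ is the multiplicity of weight $2$ in $\sigma$ minus that of weight $0$. This is $1$ for $D_1$, is $-1$ for one-dimensional $\sigma$, and is $0$ otherwise. In the nonzero cases the infinitesimal character is $(\frac12-it,-\frac12-it,2it)$. So the Casimir operator $C$, suitably scaled, acts by $-(t^2+\frac14)$.

We use two further standard facts. First, by locality of the heat kernel (see [MS]), the trace of $e^{sC}$ on the virtual bundle over $\Gamma\backslash G/K$ attached to $\tau$ equals
$$\operatorname{vol}(\Gamma\backslash G)\int_{\hat G}[\Pi:\tau]\,e^{s\Pi(C)}\,d\Pi+o(1)\qquad(s\to0^+),$$
where $d\Pi$ is Plancherel measure. Second, on the fundamental series $\Pi(D_1,t)$, the Plancherel density is a positive constant times the absolute value of the product of the positive roots at the infinitesimal character [Kn, Ch. XIII]. That absolute value is $\frac14+9t^2$.

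The trivial representation contributes $-2$ to the trace. Hence, with constants $c,c'>0$,
$$-2+\sum_t\mu(t)e^{-s(t^2+1/4)}=c\int_{\mathbb R}\big(\tfrac14+9t^2\big)e^{-s(t^2+1/4)}\,dt+o(1)\sim c's^{-3/2}.$$
A bound $O(V^d)$ with $0\le d<3$ would make the left side $O(s^{-d/2})$, a contradiction. ∎

To deduce the exponent $3/4$ from (1), one would therefore need cancellation in the sums $\sum_{|t|\le V}\mu(t)x^{it}$. Neither [D1] nor this paper proves such cancellation.
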